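# A short proof of the optimality of multiscale confidence bands for multivariate isotonic and convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Mukherjee and Sen constructed honest confidence bands for isotonic and convex functions on $[0,1]^d$ in white noise, and proved them locally optimal with explicit constants. We give one short, self-contained proof that covers both shapes and both sides of the band, including the finiteness of the critical value. The proof also removes a factor $d^{d/(d+4)}$ from their upper bound for convex functions.

## 1. Setting and result

We observe $dY=\sqrt n\,f\,dx+dW$ on $[0,1]^d$, where $dW$ is Gaussian white noise. Fix $k\in\{1,2\}$. Call a function *shaped* if it is coordinatewise nondecreasing (for $k=1$) or convex (for $k=2$). Let $\mathcal F_k$ be the class of shaped functions $[0,1]^d\to\mathbb R$. Fix $\alpha\in(0,1)$. A band $[b_-,b_+]$ is *honest* if
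$$P_g\big(b_-\le g\le b_+\text{ on }[0,1]^d\big)\ge1-\alpha\qquad\text{for all }g\in\mathcal F_k .$$
The sign $\sigma=+1$ refers to the upper side of a band, and $\sigma=-1$ to the lower side. We usually suppress dependence on $(k,\sigma)$. Products and quotients of vectors are coordinatewise, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$.

**The kernels.** Let $r=|x|$ be the Euclidean norm and $c=(d+3)/(d+1)$. The table lists the kernels $\psi$ of [2], each of which vanishes outside its set $S$. With each kernel we list a polynomial $q$ and the constant $\gamma=\partial_i^kq$.

| $k$ | $\sigma$ | $S$ | $\psi$ on $S$ | $q$ | $\gamma$ | $q+\sigma\psi$ on $S$ |
|---|---|---|---|---|---|---|
| $1$ | $\pm$ | $\sigma x\ge0,\ \sigma\sum x_i\le1$ | $1-\sigma\sum x_i$ | $\sum x_i$ | $1$ | $\sigma$ |
| $2$ | $+$ | $r\le1$ | $1-r^2$ | $r^2$ | $2$ | $1$ |
| $2$ | $-$ | $r\le1$ | $(1-r)(1-cr)$ | $cr^2$ | $2c$ | $(1+c)r-1$ |

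**The band.** Let $\mathcal D$ be the set of pairs $(t,h)$ with $0<h_i\le t_i\le1-h_i$ for all $i$. Put
$$v_h=\prod_i h_i,\qquad \Gamma_h=\sqrt{2\log\frac e{2^dv_h}},\qquad Z_\sigma(t,h)=\frac{\int\psi\big(\frac{x-t}h\big)\,dW(x)}{\|\psi\|\sqrt{v_h}} .$$
Let $\kappa$ be the $(1-\alpha)$-quantile of $T=\max_\sigma\sup_{\mathcal D}\{-\sigma Z_\sigma(t,h)-\Gamma_h\}$. The band $[\hat b_-,\hat b_+]$ of [2] is defined by
$$\sigma\hat b_\sigma(t)=\frac1{\int\psi}\ \inf_{h:\,(t,h)\in\mathcal D}\left\{\frac{\sigma\int\psi\big(\frac{x-t}h\big)\,dY(x)}{\sqrt n\,v_h}+\frac{\|\psi\|(\Gamma_h+\kappa)}{\sqrt{nv_h}}\right\},$$
with $\inf\emptyset=+\infty$.

**The constants.** For a $C^k$ function $g$, let $H_g=\operatorname{diag}(\partial_1g,\dots,\partial_dg)$ if $k=1$, and let $H_g$ be the Hessian if $k=2$. In both cases, $g$ is shaped on an open cube exactly when $H_g$ is positive semidefinite there. For $\lambda>0$ set
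$$a_n(\lambda)=\Delta\,\lambda^{\frac d{2k+d}}\Big(\frac{\log(en)}n\Big)^{\frac k{2k+d}},\qquad \Delta=\Big(\frac{2k+d}{2d}\,\gamma^{d/k}\|\psi\|^2\Big)^{-\frac k{2k+d}} .$$
The four values of $\Delta$ are the constants $\Delta^{(u)},\Delta^{(\ell)}$ of [2, Theorems 7 and 8].

**Theorem.** (i) *The number $\kappa$ is finite, and $[\hat b_-,\hat b_+]$ is honest for every $n$.*

*Now let $f\in\mathcal F_k$ be $C^k$ on an open neighbourhood $U$ of $t_0\in(0,1)^d$. Suppose that $H=H_f(t_0)$ has positive determinant, and put*
$$L=(\det H)^{1/d},\qquad L_*=\Big(\prod_iH_{ii}\Big)^{1/d}.$$
*For each sign $\sigma$ and each $\epsilon>0$:*

(ii) *Every sequence of honest bands satisfies*
$$\liminf_{n\to\infty}P_f\Big(\sup_U\sigma(b_\sigma-f)\ge(1-\epsilon)\,a_n(L)\Big)\ge1-\alpha .$$

(iii) *The multiscale band satisfies*
$$\lim_{n\to\infty}P_f\Big(\sigma(\hat b_\sigma-f)(t_0)\le(1+\epsilon)\,a_n(L_*)\Big)=1 .$$

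If $H$ is diagonal, which is always so for $k=1$, then $L=L_*$ and the two constants agree.

## 2. Previous results and what is new

Dümbgen [5] introduced these bands and proved their optimality for $d=1$, building on Dümbgen and Spokoiny [6]. His construction has recently been applied to treatment effect curves [4].

For general $d$, the best results I know, and the only proof, are those of Datta, Mukherjee and Sen [2]. The theorem above contains their main results in full:

- Part (i) is their coverage guarantee for these kernels (Theorems 1 and 3).
- Part (ii) gives their Theorems 7(a) and 8(a).
- Part (iii) gives their Theorems 7(b), 8(b) and 8(c).

Their Theorem 8(b), for a general Hessian, has $d^{d/(d+4)}a_n(L_*)$ in place of $a_n(L_*)$. So (iii) is strictly stronger for every $d\ge2$. The gap between $L$ and $L_*$ for non-diagonal Hessians remains.

The optimality proof in [2] consists of five arguments, one for each part of Theorems 7 and 8. It uses seven lemmas, among them a likelihood-ratio lemma imported from [6]. It also relies on the multiscale theorem of Datta and Sen [3, Theorem 2.1]. The present proof has two lemmas and one argument for each bound. There are four simplifications.

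1. **Bias.** Taylor's formula gives the bias exactly to leading order, because mixed terms integrate to zero. This replaces the extremal inequality over a Hölder ball and the entrywise Hessian estimates. The diagonal case needs no separate treatment, and the extra factor disappears.
2. **Alternatives.** Each perturbation of $f$ is locally a sum of two shaped functions. This replaces the case analysis for monotonicity and the rotated second-derivative computation for convexity.
3. **Indistinguishability.** One application of Jensen's inequality replaces [6, Lemma 6.2].
4. **Critical value.** Scale invariance and a union bound replace the chaining theorem and packing estimates of [3].

The imported results in items 3 and 4 give finer information than our substitutes, but the theorem does not need it.

The general strategy comes from [5, 2]: one bandwidth for the upper bound, and many disjoint bumps for the lower bound. So do the pairs $(q,q+\sigma\psi)$ and the facts in Lemma 1, which we prove directly. The Jensen step is a device from information theory, due to Yassaee, Aref and Gohari [9]; see [8] for its square-root form. Splitting scales dyadically is standard; see, for example, [7].

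We use three textbook facts about Gaussian processes.

- *Cameron–Martin.* For $\phi\in L^2$, we have $dP_{f+\phi}/dP_f=\exp(\sqrt n\int\phi\,dW-n\|\phi\|^2/2)$, where $dW=dY-\sqrt nf\,dx$.
- *Kolmogorov.* A centred Gaussian field on an open subset of Euclidean space has a continuous version if $E(Z_\xi-Z_{\xi'})^2=O(|\xi-\xi'|)$ on each compact subset.
- *Borell–TIS* [1, Theorem 2.1.1]. The maximum $M$ of a continuous, centred, unit-variance Gaussian field on a compact set has finite mean, and $P(M>EM+z)\le e^{-z^2/2}$ for $z>0$.

## 3. Two lemmas

**Lemma 1.** *In each row of the table:*

(a) *$\sigma\int(g-g(0))\,\psi\ge0$ for every shaped $g$ on $[-1,1]^d$;*

(b) *$\sigma\int q\psi+\|\psi\|^2=\int\psi$;*

(c) *$q+\sigma\psi$ is shaped on $\mathbb R^d$.*

Taking $g=q$ in (a) and using (b) shows that $\int\psi>0$.

*Proof.* For the last row, write $p(r)=(1-r)(1-cr)$. The choice of $c$ gives
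$$\int_0^1r^dp(r)\,dr=\frac1{(d+1)(d+2)}-\frac c{(d+2)(d+3)}=0. \tag{1}$$

(a) In the first row, both $\psi$ and $\sigma(g-g(0))$ are nonnegative on $S$. In the second, $\psi$ is even and nonnegative, and $g(x)+g(-x)\ge2g(0)$.

In the third, fix a unit vector $\omega$. The slope $s(r)=(g(r\omega)-g(0))/r$ is nondecreasing, while $p$ changes from positive to negative at $1/c$. By (1),
$$\int_0^1\big(g(r\omega)-g(0)\big)p(r)\,r^{d-1}dr=\int_0^1\big(s(r)-s(1/c)\big)p(r)\,r^d\,dr\le0 .$$
Now integrate over $\omega$.

(b) The claim is that $\int(\sigma q+\psi-1)\psi=0$. In the first two rows the bracket vanishes on $S$. In the third it equals $-(1+c)r$, and (1) applies.

(c) For $k=1$ and $\sigma=+1$, the function is $G=\max(q,\chi)$, where $\chi=1$ on $[0,\infty)^d$ and $\chi=-\infty$ elsewhere. This is a maximum of two nondecreasing functions. For $k=1$ and $\sigma=-1$, the function is $-G(-x)$.

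In the second row the function is $\max(r^2,1)$. In the third it is $(1+c)r-1$ for $r\le1$ and $cr^2$ for $r\ge1$. These pieces agree at $r=1$, where their slopes satisfy $0<1+c\le2c$. So the function is convex and increasing in $|x|$, and hence convex in $x$. ∎

**Lemma 2.** *Each of the fields $Z=\pm Z_\sigma$ has a continuous version, and $\sup_{\mathcal D}\{Z(t,h)-\Gamma_h\}<\infty$ almost surely.*

*Proof.* Extend the white noise to $\mathbb R^d$, so that $Z$ is defined on $\mathbb R^d\times(0,\infty)^d$. Take two parameters $\xi,\xi'$ at distance $\delta$ in a fixed compact set. The corresponding normalised kernels are uniformly bounded, and differ by $O(\delta)$ on the intersection of their supports. The supports are bounded convex sets at Hausdorff distance $O(\delta)$, so their symmetric difference has volume $O(\delta)$. Hence $E(Z_\xi-Z_{\xi'})^2=O(\delta)$, and $Z$ has a continuous version.

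Let $K=[0,1]^d\times[\frac14,\frac12]^d$ and $\mu=E\max_KZ<\infty$. The covariance of $Z$, and therefore its law, is invariant under the maps $(t,h)\mapsto(y+\tau t,\tau h)$ with $y\in\mathbb R^d$ and $\tau\in(0,\infty)^d$. The sets
$$\big\{(t,h):t\in[0,1]^d,\ \tfrac14\le2^{j_i}h_i\le\tfrac12\text{ for all }i\big\},\qquad j\in\{0,1,2,\dots\}^d,$$
cover $\mathcal D$. The $j$th set is a union of $N_j=2^{j_1+\dots+j_d}$ images of $K$ under these maps, and on it $\Gamma_h\ge\sqrt{2\log N_j}$. By Borell–TIS, for $z\ge1$,
$$P\Big(\sup_{\mathcal D}(Z-\Gamma_h)>\mu+z\Big)\le\sum_jN_j\,e^{-(z+\sqrt{2\log N_j})^2/2}\le e^{-z^2/2}\sum_je^{-\sqrt{2\log N_j}} .$$
The last sum is at most $\sum_{l\ge0}(l+1)^de^{-\sqrt l}<\infty$. Let $z\to\infty$. ∎

## 4. Proof of the theorem

### Coverage (i)

Lemma 2 shows that $\kappa$ is finite. Substituting $dY=\sqrt nf\,dx+dW$ in the definition of the band gives
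$$\sigma(\hat b_\sigma-f)(t)=\frac1{\int\psi}\inf_h\left\{\sigma\!\int\!\big[f(t+hx)-f(t)\big]\psi(x)\,dx+\frac{\|\psi\|}{\sqrt{nv_h}}\big(\sigma Z_\sigma(t,h)+\Gamma_h+\kappa\big)\right\}. \tag{2}$$
The first term in braces is nonnegative by Lemma 1(a). The second is nonnegative for all $\sigma,t,h$ on the event $\{T\le\kappa\}$, which has probability at least $1-\alpha$. ∎

### A calibration used in both bounds

The matrix $H$ is positive semidefinite with positive determinant, so it is positive definite. For fixed $\lambda>0$, put
$$a=a_n(\lambda),\qquad v=(\gamma a/\lambda)^{d/k},\qquad w=a\|\psi\|\sqrt{nv}.$$
Then $v$ is a constant multiple of $(\log(en)/n)^{d/(2k+d)}$, and the definition of $\Delta$ gives
$$w^2=\frac{2d}{2k+d}\log(en)\sim2\log(1/v). \tag{3}$$

### The upper bound (iii)

Take $\lambda=L_*$ and $h_i=(\gamma a/H_{ii})^{1/k}$. Then $v_h=v$, and $(t_0,h)\in\mathcal D$ for large $n$. By (3), $\Gamma_h\sim w\to\infty$. Taylor's formula gives, uniformly for $x\in S$,
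$$f(t_0+hx)-f(t_0)=a\,q(x)+R(x)+o(a).$$
Here $R=0$ if $k=1$. If $k=2$, then $R$ is a linear combination of the monomials $x_i$ and $x_ix_j$ with $i\ne j$. Each of these is odd in some coordinate, and $\psi$ is radial. So $\int R\psi=0$ in both cases.

Use this $h$ in (2). Since $Z_\sigma(t_0,h)$ is standard normal, Lemma 1(b) gives
$$\sigma(\hat b_\sigma-f)(t_0)\le\frac a{\int\psi}\left\{\sigma\!\int\! q\psi+o(1)+\|\psi\|^2\,\frac{\sigma Z_\sigma(t_0,h)+\Gamma_h+\kappa}w\right\}=a\,(1+o_P(1)).$$
This proves (iii). ∎

### The lower bound (ii)

We may assume $\epsilon<1$. Take $\lambda=L$ and $\theta=1-\epsilon$. By continuity, there is an open cube $V$ with $t_0\in V\subset U\cap(0,1)^d$ on which $H_f-\theta H$ is positive definite.

*The alternatives.* Let $B=(\gamma aH^{-1})^{1/k}$ be the positive definite root, so that $\det B=v$. Set
$$q_t(x)=a\,q\big(B^{-1}(x-t)\big),\qquad \psi_t(x)=a\,\psi\big(B^{-1}(x-t)\big).$$
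Then $H_{q_t}=\gamma aB^{-k}=H$, $\psi_t(t)=a$ and $\sqrt n\|\psi_t\|=w$.

Suppose that the support $t+BS$ of $\psi_t$ lies in $V$, and consider
$$f_t=f+\sigma\theta\psi_t=(f-\theta q_t)+\theta\,(q_t+\sigma\psi_t).$$
The first summand is shaped on $V$ by the choice of $V$. The second is shaped by Lemma 1(c); for $k=1$ this uses that $B$ is diagonal with positive entries. So $f_t$ is shaped on $V$, and it equals $f$ outside a compact subset of $V$. Monotonicity and convexity are tested along segments, and on a segment both are local properties. Hence $f_t\in\mathcal F_k$.

The set $BS$ has diameter $O(v^{1/d})$. A grid therefore supplies $m\asymp1/v$ points $t_1,\dots,t_m$ whose sets $t_j+BS$ are disjoint and lie in $V$. By (3), $\log m\sim w^2/2$.

*Their mixture is close to $P_f$.* All expectations below are under $P_f$. By Cameron–Martin and disjointness of the supports,
$$\Lambda_j:=\frac{dP_{f_{t_j}}}{dP_f}=e^{\theta wX_j-\theta^2w^2/2},$$
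where the $X_j$ are independent standard normal variables. Let $\bar\Lambda=m^{-1}\sum_j\Lambda_j$. Then
$$E\bar\Lambda^{1/2}=E\big[\Lambda_1\bar\Lambda^{-1/2}\big]\ge E\big[\Lambda_1(1+\Lambda_1/m)^{-1/2}\big]=E\Big[\big(1+e^{\theta wX_1+\theta^2w^2/2-\log m}\big)^{-1/2}\Big].$$
The first step is symmetry. The second is Jensen's inequality given $\Lambda_1$, using $E[\bar\Lambda\mid\Lambda_1]\le1+\Lambda_1/m$. The third holds because weighting by $\Lambda_1$ shifts $X_1$ by $\theta w$.

Since $\theta<1$ and $\log m\sim w^2/2$, the exponent tends to $-\infty$ in probability. By bounded convergence, the right side tends to $1$. As $E\bar\Lambda=1$, it follows that
$$E(\bar\Lambda^{1/2}-1)^2=2-2E\bar\Lambda^{1/2}\longrightarrow0. \tag{4}$$

*Conclusion.* Let $A$ be the event $\{\max_j\sigma(b_\sigma-f)(t_j)\ge\theta a\}$. Since $f_{t_j}(t_j)=f(t_j)+\sigma\theta a$, this event occurs whenever the band covers one of the $f_{t_j}$. Honesty therefore gives $E[\Lambda_j1_A]\ge1-\alpha$ for every $j$. Average over $j$, then use the triangle inequality in $L^2(P_f)$ and (4):
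$$\sqrt{1-\alpha}\le\big\|\bar\Lambda^{1/2}1_A\big\|_{L^2(P_f)}\le\sqrt{P_f(A)}+o(1).$$
All the $t_j$ lie in $U$, so (ii) follows. ∎

## 5. Remark on adaptive rates

The adaptive rates of [2] follow from (2) by the usual argument, for which no novelty is claimed. Let $k-1<\beta\le k$ and $(t,h)\in\mathcal D$. Suppose that on the box $t+h[-1,1]^d$ the function $f$ is $\beta$-Hölder with constant $C_f$ and depends only on the coordinates in a set $J$.

The first term in braces in (2) is then $O(C_f\max_{i\in J}h_i^\beta)$, because linear terms integrate to zero when $k=2$. Lemma 2 bounds the second term. Therefore
$$\hat b_+(t)-\hat b_-(t)\le C_d\Big(C_f\max_{i\in J}h_i^\beta+\frac{\Gamma_h+\Xi}{\sqrt{nv_h}}\Big),$$
where $\Xi$ is an almost surely finite random variable that does not depend on $f,n,t,h$.

Take $h_i\asymp(\log(en)/n)^{1/(2\beta+|J|)}$ for $i\in J$, and keep the other $h_i$ fixed. This gives the rate $(\log(en)/n)^{\beta/(2\beta+|J|)}$. If $f$ is constant ($k=1$) or affine ($k=2$) on a fixed box, the bias vanishes and a fixed $h$ gives the rate $n^{-1/2}$.

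## References

1. R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.
2. A. (P.) Datta, S. Mukherjee and B. Sen, Optimal confidence bands for shape-restricted regression in multidimensions, arXiv:2401.12753, 2024. Theorem numbers refer to this preprint.
3. P. Datta and B. Sen, Optimal inference with a multidimensional multiscale statistic, arXiv:1806.02194, 2018.
4. C. R. Doss and R. O. VandenBerg, Adaptive confidence bands for a continuous treatment effect curve under shape constraints, arXiv:2611.33440, 2026.
5. L. Dümbgen, Optimal confidence bands for shape-restricted curves, *Bernoulli* 9 (2003), 423–449; arXiv:1312.6466.
6. L. Dümbgen and V. G. Spokoiny, Multiscale testing of qualitative hypotheses, *Annals of Statistics* 29 (2001), 124–152.
7. J. Sharpnack, Learning patterns for detection with multiscale scan statistics, arXiv:1802.06054, 2018.
8. M. H. Yassaee, One-shot achievability via fidelity, *Proc. IEEE International Symposium on Information Theory*, 2015.
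9. M. H. Yassaee, M. R. Aref and A. Gohari, A technique for deriving one-shot achievability results in network information theory, *Proc. IEEE International Symposium on Information Theory*, 2013; arXiv:1303.0696.
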